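\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Meromorphic fibrations of\\[3mm] locally conformally K\"ahler manifolds}
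\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a compact, non-K\"ahler, locally conformally K\"ahler (LCK) manifold with a meromorphic fibration. Suppose that one regular fibre is bimeromorphic to a K\"ahler manifold or to an LCK manifold with potential. We prove that the base is Moishezon and that $X$ is a modification, over finitely many points, of an LCK manifold with potential. In the K\"ahler case the latter is a quasi-regular Vaisman manifold. This determines the compact LCK manifolds of algebraic codimension one. Examples in every dimension $n\geq3$ show that the hypothesis on the fibre cannot be removed, even for holomorphic submersions.
\end{abstract}

\section{Introduction and statement of results}

A complex manifold $X$ is {\em locally conformally K\"ahler} (LCK) if some covering $\tilde X$ carries a K\"ahler form $\Omega$ on which the deck transformations act by homotheties:
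$$\gamma^*\Omega=e^{\vartheta(\gamma)}\Omega,\qquad \vartheta\in \operatorname{Hom}(\pi_1(X),\R)=H^1(X,\R).$$
Up to sign, $\vartheta$ is the Lee class. The structure is {\em strict} if $\vartheta\neq0$. For compact $X$ of dimension at least $2$, this happens exactly when $X$ has no K\"ahler metric \cite{va}.

We say that $X$ is {\em LCK with potential} if it admits such a structure with $\Omega=dd^cu$, where $u>0$ and $\gamma^*u=e^{\vartheta(\gamma)}u$. In dimension at least $3$, the compact ones are the submanifolds of linear Hopf manifolds \cite{ov10}. In dimension $2$ we reserve the term for Vaisman and Hopf surfaces.\footnote{Any other surface with a potential would be of class VII, with $b_2>0$ and without rational curves. This is excluded by the global spherical shell conjecture, a proof of which is announced in \cite{oai}. We do not use that result.} The basic examples are the {\em Vaisman manifolds}, whose Lee form is parallel. They carry a canonical foliation by complex curves, and are called {\em quasi-regular} if its leaves are compact. The leaf space is then a projective orbifold (see \cite{book}).

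Ornea, Parton and Vuletescu \cite{opv} studied holomorphic submersions from a compact strict LCK manifold having one K\"ahler fibre of positive dimension. Their theorem states that the total space is a finite quotient of a Vaisman manifold. Istrati \cite{is} obtained Vaisman metrics from holomorphic actions of complex tori. Products were excluded by Stanciu \cite{st}, after \cite{ovv24}. Singular fibres have been treated for the algebraic reduction in algebraic codimension one. Threefolds were studied in \cite{apv}, under two conjectural assumptions. In any dimension, Ornea, Verbitsky and Vuletescu \cite{ovv26} recently proved that the reduction is isotrivial, and that some {\em alteration} (generically finite cover) of the manifold is a modification of a principal elliptic bundle.

Here we describe the manifold itself, for a much larger class of maps. A {\em fibration} is a dominant meromorphic map $f:X\dra B$ of compact connected complex manifolds, with $0<\dim B<\dim X$, which on some smooth modification $Y\to X$ becomes holomorphic with connected fibres. A {\em regular fibre} is a fibre of $Y\to B$ over a regular value which is not contained in the exceptional set of $Y\to X$. A {\em point modification} is a modification $X\to V$ of manifolds which is an isomorphism over the complement of a finite set.

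\head{Theorem.} {\em Let $X$ be a compact strict LCK manifold and $f:X\dra B$ a fibration. Assume that one regular fibre $F$ is bimeromorphic to
\begin{enumerate}
\item[(a)] a compact K\"ahler manifold, or
\item[(b)] a compact LCK manifold with potential.
\end{enumerate}
Then $B$ is Moishezon, and there is a point modification $X\to V$ onto an LCK manifold with potential. In case (a), $F$ is an elliptic curve, $V$ is a quasi-regular Vaisman manifold, and $f$ is bimeromorphic to the projection of $V$ onto its leaf space.}

\medskip

Blow-ups at points preserve the LCK class (see \cite{ovv13}), so the modification cannot be omitted in general. It does disappear for submersions, which gives the theorem of \cite{opv} without the finite cover and extends it to non-K\"ahler fibres.

\head{Corollary 1.} {\em If, in the Theorem, $f$ is a holomorphic submersion, then $X$ itself is LCK with potential and $B$ is projective. In case (a), $X$ is Vaisman and $f$ is a principal elliptic bundle.}

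\medskip

Hypothesis (a) is automatic when the fibres are curves. We can therefore remove the alteration from the description in \cite{ovv26}.

\head{Corollary 2.} {\em A compact strict LCK manifold of dimension $n\geq2$ has algebraic dimension $n-1$ if and only if it is a point modification of a quasi-regular Vaisman manifold.}

\medskip

The product theorem of \cite{st} needs no assumption on the factors, and one might hope that Corollary 1 needs none on the fibres. This is false.

\head{Proposition.} {\em For every $n\geq3$ there is a compact strict LCK manifold of dimension $n$ which admits a holomorphic submersion onto $\PP^1$, and has no finite unramified cover bimeromorphic to an LCK manifold with potential.}

\medskip

We do not know whether the base of a fibration with arbitrary fibres must be Moishezon.

\section{Proof of the Theorem}

The plan is to construct a periodic meromorphic flow along the fibres (Lemma 4), and to show that such a flow produces the contraction $X\to V$ (Lemma 3). The facts (A1)--(A4), (B1) and (B2) are in the Appendix.

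Manifolds are connected unless they arise as preimages in a covering, and ``psh'' means plurisubharmonic. A function $u$ on a covering of $Y$ has {\em weight} $c\in H^1(Y,\R)$ if $\gamma^*u=e^{c(\gamma)}u$. We write $\cK(Y)\subset H^1(Y,\R)$ for the space of classes of real parts of closed holomorphic $1$-forms. Both $\pi_1(Y)$ and $\cK(Y)$ are bimeromorphic invariants.

As in \cite{apv}, a compact manifold $Y$ is {\em weakly LCK} if the closed form $\Omega$ is only required to be semipositive, and positive outside a proper analytic subset. Such structures pull back under maps which are generically immersive and whose image is not in that subset. We always take for $\tilde Y$ the covering defined by $\ker\vartheta$, so $\vartheta$ is injective on its deck group.

The first two lemmas are versions of the lemma on fibrations \cite{ovv13,opv,apv} and of Vaisman's theorem \cite{va}.

\head{Lemma 1.} {\em Let $Y$ be weakly LCK, and let $f$ be a holomorphic map from $Y$ onto a complex space, with general fibres of dimension $k>0$. If $\vartheta$ vanishes on the general fibres, then $\vartheta=0$.}

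\head{Proof.} Remove the preimage of a proper analytic subset of the target, so that $f$ becomes a proper submersion. What remains of $\tilde Y$ is connected. The component of the lifted fibre through a point $y$ is compact, and by Stokes' theorem the integral of $\Omega^k$ over it is a positive number independent of $y$. Replacing $y$ by $\gamma y$ multiplies this number by $e^{k\vartheta(\gamma)}$. \fin

\head{Lemma 2.} {\em Let $Y$ be weakly LCK of dimension $k\geq2$, with $\vartheta\neq0$.
\begin{enumerate}
\item[(i)] A psh function of weight $(1-k)\vartheta$ is pluriharmonic where $\Omega>0$.
\item[(ii)] There is no psh function $\psi\not\equiv-\infty$ such that $e^\psi$ has weight $-c\vartheta$ with $c>0$.
\item[(iii)] $\vartheta\notin\cK(Y)$, and $Y$ is not bimeromorphic to a K\"ahler manifold.
\end{enumerate}}

\head{Proof.} If $v$ is as in (i), then $v\,\Omega^{k-1}$ descends to $Y$, so the positive measure $dd^cv\wedge\Omega^{k-1}$ has mass zero. For (ii), apply (i) to $v=e^{(k-1)\psi/c}$. A pluriharmonic function with psh logarithm is locally constant. Thus $v$ is constant outside an analytic set, which its weight forbids. If $\vartheta=[\Re\alpha]$ with $\alpha$ closed and holomorphic, then $\psi=-\Re\int\alpha$ contradicts (ii). Finally, $\cK=H^1$ on a compact K\"ahler manifold. \fin

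Meromorphic maps are understood in Remmert's sense, so the graph is proper over the source. A {\em meromorphic flow} on $X$ is a meromorphic map $\C\times X\dra X$, $(z,x)\mapsto g_zx$, such that $(z,x)\mapsto(z,g_zx)$ is bimeromorphic, $g_0=\mathrm{id}$ and $g_{z+z'}=g_zg_{z'}$. This notion is bimeromorphically invariant. A resolution of the graph has the same fundamental group as $X$, so the flow lifts to a flow on $\tilde X$ commuting with the deck group. We call the flow {\em dilating} if the lift of $g_1$ is a deck transformation $\gamma_0$ with $\vartheta(\gamma_0)\neq0$.

For holomorphic flows, the next lemma is a theorem of Ornea and Verbitsky \cite{ov12} (see also \cite{is}), and the function $u$ below is a variant of their average.

\head{Lemma 3.} {\em Let $X$ be a compact LCK manifold of dimension at least $2$ with a dilating meromorphic flow. Then there is a point modification $\mu:X\to V$ such that the flow is holomorphic on $V$, and $\tilde V$ has a smooth, positive, strictly psh function of weight $\vartheta$. Every holomorphic map on $X$ which is invariant under the flow factors through $\mu$.}

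\head{Proof.} Let $\Gamma\subset\C\times\tilde X\times\tilde X$ be the graph of the lifted flow, and put $g_z[x]=\{y:(z,x,y)\in\Gamma\}$. These analytic sets are compact, and connected by Zariski's main theorem. We have $x\in g_0[x]$, and $y\in g_z[x]$ if and only if $x\in g_{-z}[y]$. Let $I$ be the analytic set of those $(z,x)$ for which $g_z[x]$ is not a point. Outside $I$ the flow is holomorphic.

\smallskip
{\em Step 1: a psh function.} Let $p$ and $q$ be the projections of a resolution of $\Gamma$ onto $\C\times\tilde X$ and onto the last factor. Consider the closed positive current $\Theta=p_*q^*\Omega$. For a ball $U\subset\tilde X$, write $\Theta=dd^c\rho$ on $\C\times U$, with $\rho$ psh. Then
\begin{equation}\label{pole}
\rho=-\infty\quad\text{on } I.
\end{equation}
Indeed, $dd^c(\rho\circ p)=q^*\Omega+[D]$ for an effective exceptional real divisor $D$. If $\rho(z,x)$ is finite, then $D$ misses the fibre $p^{-1}(z,x)$. So $\rho\circ p$ is a smooth potential of $q^*\Omega$ near this fibre, and is constant on it. Hence $q$ is constant on the fibre.

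Put $\kappa=\vartheta(\gamma_0)$ and
$$\beta(z)=e^{-\kappa\Re z}\cos^4(\kappa\Im z/2)\quad\text{if } |\kappa\Im z|\leq\pi,\qquad\beta(z)=0\quad\text{otherwise}.$$
This function is $C^2$, and on the strip its Laplacian is
$$3\kappa^2e^{-\kappa\Re z}\cos^2(\kappa\Im z/2)\sin^2(\kappa\Im z/2).$$
So $\nu=dd^c\beta$ is a positive measure, with positive density almost everywhere on the strip.

The translation $z\mapsto z+1$ multiplies $\Theta$ by $e^\kappa$. Thus $\beta\Theta$ descends to $(\C/\Z)\times\tilde X$, where its support is proper over $\tilde X$. Its direct image $u$ on $\tilde X$ is a non-negative distribution of weight $\vartheta$. Since $dd^c(\beta\Theta)=\nu\wedge\Theta$, on $U$ we have
\begin{equation}\label{avg}
u(x)=\int_{|\Re z|\leq1/2}\rho(z,x)\,d\nu(z)+\text{a pluriharmonic function}.
\end{equation}
So $u$ is a psh function, and $u\geq0$ everywhere.

By \eqref{pole} and \eqref{avg}, $I$ contains no line $\C\times\{x\}$. Therefore, for {\em every} $x$, the orbit $z\mapsto g_zx$ is defined outside a discrete subset of $\C$. It is not constant, because $g_{z+1}x=\gamma_0g_zx$. Near a point of the open strip where it is immersive, $\beta\Theta$ is smooth and positive in the $z$-direction. It follows that $u(x)>0$.

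\smallskip
{\em Step 2: the compact subvarieties of $\tilde X$.} Let $Z=\{x:(0,x)\in I\}$. If $x\notin Z$, then $g_z$ is a local biholomorphism near $x$ for small $z$, and \eqref{avg} shows that $u$ is strictly psh near $x$. As $u$ is constant on compact connected analytic sets, all such sets of positive dimension lie in $Z$.

We claim that the connected components of $Z$ are compact. The quotient of $\{(x,y):x\in Z,\ y\in g_0[x]\}$ by the diagonal action of the deck group is a compact complex space. Let $S$ be a resolution of one of its irreducible components. The sum of the two pull-backs of $\Omega$ makes $S$ weakly LCK. The general fibres of the first projection $S\to X$ have positive dimension, and $\vartheta$ vanishes on them. By Lemma 1, $\vartheta$ vanishes on $S$, so $S$ lifts to $\tilde X\times\tilde X$.

Hence the irreducible components of $Z$ are compact, and $u$ is a positive constant on each connected component. In view of the weight of $u$, each connected component has trivial stabilizer in the deck group. It is thus isomorphic to a component of the compact image of $Z$ in $X$.

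\smallskip
{\em Step 3: the contraction.} Call {\em atoms} the connected components of $Z$ and the points outside $Z$. They are the maximal compact connected analytic subsets of $\tilde X$. For an atom $A$, the set $g_z[A]$ is compact, connected and analytic, so it lies in an atom. Applying the same remark to $-z$, we see that $g_z$ permutes the atoms.

Let $A$ be a component of $Z$ and $x\in A$. The orbit of $x$ is connected and $\gamma_0$-invariant, so it is not contained in $Z$. Thus $g_z[A]=\{y\}$ for some $z$ and some $y\notin Z$. For a small ball $U$ around $y$, the map $g_z:g_{-z}[U]\to U$ is holomorphic and proper, contracts $A$, and is bijective elsewhere.

These maps are charts for a complex manifold structure on the space of atoms $\tilde V$. They are compatible by Riemann's extension theorem. The quotient of $\tilde V$ by the deck group is a compact manifold $V$, and $\mu:X\to V$ is a point modification. On $V$ the flow is single-valued, hence holomorphic. The form of the charts shows that invariant holomorphic maps descend to $V$.

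\smallskip
{\em Step 4: the potential.} The current $\mu_*\Omega$ is a K\"ahler form outside the images of the components of $Z$. At those points its local potentials are $-\infty$, as in \eqref{pole}. Near each of them replace the potential, equivariantly, by its regularized maximum with $|w|^2-C$, where $w$ is a local coordinate system and $C$ is large. This gives an LCK form $\Omega_V$ with the same class $\vartheta$. Repeat Step 1 on $V$. Now $u$ is smooth and positive, and $dd^cu=\int g_z^*\Omega_V\,d\nu(z)>0$. \fin

The next lemma constructs flows. Its main point is that they remain meromorphic along the degenerate fibres.

Let $f:Y\to B$ be a holomorphic fibration with fibres $F_b$. Let $\hat Y\to Y$ be a connected infinite cyclic covering, non-trivial on the smooth fibres, with generator $\gamma$. Write $\hat F_b$ for the preimage of $F_b$. Fix a polynomial $P$ whose roots satisfy $0<|t|<1$, and put
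$$W_b=\{w\in\cO(\hat F_b):P(\gamma^*)w=0\}.$$
This is a module over $R=\C[t]/(P)$, with $t$ acting as $\gamma^*$. Let $G$ be the Zariski closure of the group generated by $t$ in the linear algebraic group $R^\times$.

\head{Lemma 4.} {\em Suppose that, for a set of regular values $b$ which is not of measure zero, the evaluation map $\hat F_b\to W_b^*$ omits $0$ and is bimeromorphic onto its image. Then there are $m\geq1$, an element $\xi\in\Lie G$ with $\exp\xi=t^m$, and a meromorphic flow on $Y$ preserving $f$, whose lift acts on the general $\hat F_b$ as $\exp(z\xi)$ acts on $W_b^*$. In particular, $g_1$ lifts to $\gamma^m$.}

\head{Proof.} {\em Step 1: the general fibres.} The solutions of $P(\gamma^*)w=0$ are the sections of a flat vector bundle on $Y$. Its direct image $\cE$ is a coherent sheaf of $R$-modules on $B$. By Grauert's theorems and the hypothesis, there is a non-empty Zariski open set $B'$ over which $f$ is smooth, $\cE$ is a vector bundle with fibres $W_b$, and the evaluation map $\Phi:\hat Y'\to\cE^*$ has no zeros. Here $\hat Y'$ is the preimage of $B'$.

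Since $\Phi\circ\gamma=t\Phi$, the map $\Phi$ is proper onto an analytic subset $C$ of the complement of the zero section. By the hypothesis it has degree one. So it restricts to an isomorphism $\hat Y^\circ=\Phi^{-1}(C^\circ)\to C^\circ$ between dense, invariant, Zariski open subsets of $\hat Y'$ and $C$. By (A4), $G$ preserves $C$.

The real Jordan decomposition gives $t^m=\exp(\xi_1+\xi_2)$ for some $m\geq1$. Here $\xi_1\in\Lie G$ has real eigenvalues, and $\xi_2\in\Lie T$ for a compact torus $T\subset G$ in which the powers of $\tau_0=\exp\xi_2$ are dense. Put $\xi=\xi_1+\xi_2$ and $a_r=\exp(r\xi_1)$. We shall use the analytic set
$$\cR=\{(h,x,y)\in R\times\hat Y\times\hat Y:\ f(x)=f(y),\ \ w(y)=(hw)(x)\text{ for all }w\in\cE_{f(x)}\}.$$
It is defined over the whole of $B$. Locally in $(x,y)$ it is given by finitely many holomorphic equations, affine in $h$. Over $B'$ these say that $\Phi(y)=h\Phi(x)$.

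\smallskip
{\em Step 2: real times.} Choose a real-analytic function $l:\hat Y\to\R$ with $l\circ\gamma=l-1$. It is proper. We claim that there is a constant $C_0$ such that
\begin{equation}\label{disp}
|l(y)-l(x)|\leq C_0\quad\text{if } x,y\in\hat Y^\circ,\ \ \Phi(y)=\exp(s\xi)\Phi(x),\ \ s\in[-1,1].
\end{equation}
By symmetry and $\gamma$-invariance, it suffices to bound $l(y)$ from above when $-1\leq l(x)\leq0$. The closed sets
$$N_x=\{(r,\tau)\in\R\times T:\ (a_r\tau,x,y')\in\cR\text{ for some }y'\in l^{-1}(0)\},\qquad x\in l^{-1}[-1,0],$$
form a family definable in $\R_{\mathrm{an},\exp}$ (see Appendix B).

Fix such an $x$ in $\hat Y^\circ$, and map $\R\times T$ to $C$ by $(r,\tau)\mapsto a_r\tau\Phi(x)$. The preimage of $C^\circ$ is open and dense. Since $\Phi^{-1}$ is meromorphic, a real-analytic arc in $\R\times T$ meeting this preimage lifts to a real-analytic arc in $\hat Y$. Along the lift of a line in the direction of $\xi$, the function $l$ drops by $m$ in unit time, so it cannot vanish on an interval. Hence $N_x$ has empty interior. By (B1), all but finitely many slices $N_{x,r}\subset T$ are nowhere dense.

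By (B2) there are small balls $U_1,\dots,U_p\subset T$, independent of $x$, such that each nowhere dense slice misses one of them. By (B1), each set $\{r:N_{x,r}\cap U_i=\emptyset\}$ has at most $p'$ components, with $p'$ independent of $x$.

Suppose that $l(y)>mM$. There are an index $i$ and an interval $J\subset[1,M-1]$ of length at least $(M-2)/(pp')$ such that $J\times U_i$ misses $N_x$. The points $\gamma^{mj}x$ and $\gamma^{mj}y$ correspond to
$$(j,\tau_0^j)\qquad\text{and}\qquad(s+j,\exp(s\xi_2)\tau_0^j).$$
We have $l(\gamma^{mj}x)<0$ for $j\geq1$, and $l(\gamma^{mj}y)>0$ for $j\leq M$. Translation by $\tau_0$ is minimal on $T$, so all its orbits visit $U_i$ with uniformly bounded gaps. If $M$ exceeds a constant independent of $x$, $y$ and $s$, both sequences therefore have a term in $J\times U_i$. The segment joining these two terms lifts to an arc on which $l$ changes sign without vanishing. This contradiction proves \eqref{disp}.

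\smallskip
{\em Step 3: complex times.} Let $n=\dim Y$ and
$$\Gamma^\circ=\{(z,x,y)\in\C\times\hat Y^\circ\times\hat Y^\circ:\Phi(y)=\exp(z\xi)\Phi(x)\}.$$
This is isomorphic to a dense Zariski open subset of $\C\times\hat Y^\circ$. Its closure $\Gamma$ is an irreducible component of the analytic set $\{(z,x,y):(\exp z\xi,x,y)\in\cR\}$, and $\Gamma\setminus\Gamma^\circ$ is a countable union of connected manifolds of dimension at most $n$.

Choose $s_0\in[-1,1]$ so that none of those of dimension $n$ lies in $\{z=s_0\}$. The slice $\Gamma\cap\{z=s_0\}$ has pure dimension $n$, so its intersection with $\Gamma^\circ$ is dense in it. Thus $|l(y)-l(x)|\leq C_0$ on the whole slice.

Modulo $\gamma$, the subset of $\Gamma$ where $|l(y)-l(x)|=C_0+1$ is proper over $\C$. So it is empty over a disc around $s_0$. As $\Gamma^\circ$ is connected over this disc, $|l(y)-l(x)|\leq C_0+1$ there. By the group law, $l(y)-l(x)$ is bounded on $\Gamma$ over every compact subset of $\C$. Hence both projections $\Gamma\to\C\times\hat Y$ are proper. They are generically one-to-one, so $\Gamma$ is the graph of a meromorphic flow. This flow commutes with $\gamma$ and descends to $Y$. \fin

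For fibrations by curves we also need a length--area estimate.

\head{Lemma 5.} {\em Let $\eta$ be a smooth real $1$-form on a compact Hermitian manifold $X$. There is a constant $C$ with the following property. If $j:F\to X$ is a non-constant holomorphic map from a compact Riemann surface and $dd^cv=j^*d\eta$, then $\max v-\min v\leq C\Area(F)$, for the induced metric.}

\head{Proof.} There is a constant $C$ such that $|\int_c\eta|\leq C\,\mathrm{length}(c)^2$ for every loop $c$ in $X$. This is clear for long loops, and for short ones we subtract from $\eta$ a form with constant coefficients in a chart. Let $c_s=\{v=s\}$ be a general level, of length $L_s$. By Stokes' theorem,
$$\int_{c_s}|dv|=\Big|\int_{c_s}d^cv\Big|=\Big|\int_{c_s}j^*\eta\Big|\leq CL_s^2.$$
The Cauchy--Schwarz inequality gives $\int_{c_s}|dv|^{-1}\geq1/C$. Integrate in $s$ and use the coarea formula. \fin

\head{Proof of the Theorem.} Keep the notation $f$ for the holomorphic map $Y\to B$, and put $n=\dim X$, $k=\dim F$. The manifold $Y$ and its regular fibres are weakly LCK. By Lemma 1, $\vartheta$ is non-zero on every smooth fibre. The proof has three parts:
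\begin{enumerate}
\item[{\bf 1)}] the construction of $V$ in case (a);
\item[{\bf 2)}] the construction of $V$ in case (b);
\item[{\bf 3)}] the base is Moishezon.
\end{enumerate}

{\bf 1)} By Lemma 2, $k=1$. Let $B_0$ be a dense Zariski open set over which the fibres are regular. The class $\vartheta$ gives a flat section of the polarized variation of Hodge structure $R^1f_*\R$ on $B_0$. Over a Zariski open subset of a compact complex space, the Hodge components of a flat section are flat \cite[(7.22)]{sch}. So the holomorphic forms $\alpha_b$ on $F_b$ defined by $[\Re\alpha_b]=\vartheta|_{F_b}$ have constant periods.

We show that the genus is $1$. Choose a smooth function $\phi$ on $\tilde X$ such that $e^\phi$ has weight $\vartheta$. Then $\omega=e^{-\phi}\Omega$ is a Hermitian form on $X$. Over a small ball $U\subset B_0$, integrating $\Re\alpha_b$ from a local section gives a pluriharmonic function $h=\phi+v$ on the preimage of $U$ in $\tilde Y$, with $v$ a function on $f^{-1}(U)$. Put
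$$H(b)=\int_{F_b}e^{-h}\Omega=\int_{F_b}e^{-v}\omega,\qquad\psi=h+\log H\circ f.$$
Adding a function of $b$ to $h$ does not change $\psi$, so $\psi$ is defined over the whole of $B_0$. We have
$$dd^cH=f_*(e^{-h}dh\wedge d^ch\wedge\Omega)>0,$$
since $\alpha_b\neq0$ and $\Omega>0$ at the general point of $F_b$. This remains true after adding a pluriharmonic function of $b$ to $h$, and in this way we can arrange that $dH=0$ at a given point. Hence $\sigma=dd^c\log H$ is a K\"ahler form on $B_0$, and $dd^c\psi=f^*\sigma$.

The $\omega$-areas of the curves $F_b$, $b\in B_0$, are bounded below by Lelong's inequality. They are bounded above because, by flattening \cite{hi}, these curves belong to a compact family of cycles. On $F_b$ we have $dd^cv=-dd^c\phi$, so Lemma 5 gives
$$|\psi-\phi-\log\Area(F_b)|\leq\max_{F_b}v-\min_{F_b}v\leq C\Area(F_b).$$
Thus $\psi-\phi$ is bounded, and $\psi$ extends to a locally bounded psh function on $\tilde Y$.

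The Bedford--Taylor power $(dd^c\psi)^{n-1}$ is a current on $Y$ with no mass on proper analytic subsets \cite{bt}. It is exact, because $d^c\phi$ and $\psi-\phi$ are defined on $Y$. Therefore
$$0=\int_Y(dd^c\psi)^{n-1}\wedge c_1(K_Y)=\deg(K_F)\int_{B_0}\sigma^{n-1},$$
and $F$ is elliptic. The forms $\alpha_b$ identify all $F_b$, up to translation, with a fixed curve $E=\C/\Lambda$.

Choose a primitive class $a\in H^1(Y,\Z)$ which is non-zero on $F$, and let $\hat Y$ be its cyclic covering. Let $a:\Lambda\to\Z$ have kernel $\Z\lambda_0$ and image $d\Z$. Each of the $d$ components of $\hat F_b$ is identified with $\C^*$ by $\exp(2\pi i\lambda_0^{-1}\int\alpha_b)$. On it, $\gamma^d$ acts as multiplication by a number $q$ independent of $b$, and $|q|<1$ for the right sign of $\lambda_0$.

Lemma 4 applies with $P=t^d-q$, and $\Lie G$ consists of scalars. After rescaling time, we obtain a meromorphic flow on $X$ for which $g_z$ is translation by $z$ on the general fibre. For $\lambda\in\Lambda$, the lift of $g_\lambda$ is a deck transformation on which $\vartheta$ takes the value $\Re\lambda$. If $\Re\lambda\neq0$, the flow $z\mapsto g_{\lambda z}$ is dilating.

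Lemma 3 gives a point modification $X\to V$, with $V$ LCK and $E$ acting holomorphically on $V$. There are no fixed points, since the deck group acts freely. The form
$$\Omega'=\int_Ee^{-\Re z}\,g_z^*\Omega_V\;i\,dz\wedge d\bar z$$
is again LCK, and satisfies $g_z^*\Omega'=e^{\Re z}\Omega'$. A compact LCK manifold with a fixed-point-free holomorphic $\C$-action which lifts to homotheties, not all isometric, is conformal to a Vaisman manifold \cite{ko}. Compact curves in a Vaisman manifold are leaves of its canonical foliation \cite{ve}. So the leaves are the $E$-orbits, and the general ones are the fibres of $f$.

\medskip

{\bf 2)} Now $k\geq2$. Write $F=F_{b_0}$. By (A3), for $b$ in a ball $U$ around $b_0$, the fibre $F_b$ is a modification of an LCK manifold with potential $M_b$, and the $M_b$ form a smooth family. Let $\cP(M_b)$ be the set of weights of potentials on $M_b$. By (A1), it is an open half-space bounded by $\cK(F_b)$.

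By Lemma 2, $\vartheta|_F\notin\cK(F)$ and $(1-k)\vartheta|_F\notin\cP(M_{b_0})$. Hence $\vartheta|_F\in\cP(M_{b_0})$. By rational approximation there is a primitive class $a\in H^1(Y,\Z)$ with $a|_F\in\cP(M_{b_0})$. After shrinking $U$, both $a$ and $\vartheta$ restrict to elements of $\cP(M_b)$ for all $b\in U$. Let $\hat Y$ be the cyclic covering defined by $a$, with $a(\gamma)=-1$.

Apply (A2) to the components of $\hat M_b$. For each $b\in U$ we get a finite-dimensional $\gamma$-invariant space of holomorphic functions which embeds $\hat M_b$ in the complement of the origin, and on which $\gamma^*$ has eigenvalues of modulus less than $1$. To use Lemma 4, we must show that these eigenvalues do not move with $b$.

We first prove that there are $c>0$ and a dense Zariski open set $B_1$ such that
\begin{equation}\label{prop}
(a-c\vartheta)|_{F_b}\in\cK(F_b)\qquad\text{for all }b\in B_1.
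\end{equation}
For $b\in U$, the manifold $M_b$ contains an elliptic curve $E_b$, by (A4). No class in $\cP(M_b)$ vanishes on $E_b$, by the maximum principle. The image of $\cK(M_b)$ in $H^1(E_b,\R)$ is either zero or everything, and the second case is impossible because $\vartheta+\cK(M_b)\subset\cP(M_b)$. So $\cK(F_b)$ is the annihilator of an integral homology class carried by $E_b$. There are countably many integral classes, so a single class $\delta$ serves for a set of $b\in U$ which is not of measure zero.

Let $B_1$ be a dense Zariski open set over which the fibres are regular and the spaces $H^1(F_b,\cO)$ form a vector bundle. The kernel $L_b$ of $H^1(F_b,\C)\to H^1(F_b,\cO)$ is the space of closed holomorphic $1$-forms, and $\cK(F_b)\otimes\C=L_b\oplus\overline{L_b}$. Its dimension is upper semicontinuous, is at most $b_1(F)/2$, and equals $(b_1(F)-1)/2$ on $U$. So it is constant, and $L$ is a holomorphic subbundle of $R^1f_*\C\otimes\cO$.

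On the universal covering of $B_1$, the flat continuation of $\delta$ annihilates $L$ on a set which is not of measure zero, hence everywhere. By dimension, its annihilator is everywhere $\cK(F_b)$. This proves \eqref{prop} with $c=a(\delta)/\vartheta(\delta)>0$.

By the semicontinuity theorem, the set
$$S=\{(b,\zeta)\in B_1\times\C^*:\ \gamma^*w=\zeta w\text{ for some }0\neq w\in\cO(\hat F_b)\}$$
is analytic. We claim that $|\zeta|\leq1$ on $S$. Indeed, $|w|$ has weight $-\log|\zeta|\cdot a$. By \eqref{prop}, adding a pluriharmonic function to $\log|w|$ changes this weight to $-c\log|\zeta|\cdot\vartheta$, and Lemma 2(ii) applies. In particular, the fibres of $S\to B_1$ are discrete.

Let $S'$ be an irreducible component of $S$ of dimension $\dim B$, and put
$$s(b)=\max\{\log|\zeta|:(b,\zeta)\in S'\}\in[-\infty,0].$$
Given $b$, for a general $r>0$ the set $S'\cap\{|\zeta|>r\}$ is a finite, possibly empty, branched covering of a neighbourhood of $b$. Hence $s$ is psh. Being bounded above, it extends to the compact manifold $B$, so it is constant. Then $|\zeta|$ attains its maximum on $S'$, and $\zeta$ is constant on $S'$.

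The other components of $S$ project to a set of measure zero. Thus, for almost all $b\in U$, the eigenvalues lie in a fixed countable set. Only countably many monic polynomials have all their roots in this set, so one of them satisfies the hypothesis of Lemma 4.

We obtain a meromorphic flow with $g_1=\mathrm{id}$. The loops $(g_sx)_{0\leq s\leq1}$ have a class $\delta'$ with $a(\delta')=-m$. Take a general $b\in U$ for which $W_b$ embeds $\hat M_b$. The flow is holomorphic on $M_b$ and preserves $E_b$, by (A4). So $\delta'$ is carried by $E_b$, and $\vartheta(\delta')=-m/c\neq0$ by \eqref{prop}. The flow is dilating, and Lemma 3 gives $V$.

\medskip

{\bf 3)} If $n=2$, then $B$ is a curve. Otherwise write $V=\hat V/\langle t\rangle$ with $\hat V\subset\C^N\setminus\{0\}$, as in (A2). By (A4), the Zariski closure of $\langle t\rangle$ contains a subgroup $\C^*$ acting with positive weights, and preserves the preimage of each general fibre of $V\dra B$. So $f$ induces a dominant meromorphic map $\hat V/\C^*\dra B$. The source is a closed subvariety of a weighted projective space. Hence $B$ is Moishezon. \fin

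\head{Proof of Corollary 1.} By Lemma 3, $f$ factors through $\mu:X\to V$. Since $V$ is smooth, a connected component of the exceptional set of $\mu$ is a divisor. It lies in a fibre of $f$, which is smooth and connected, so it equals this fibre. Then $\vartheta$ vanishes on a fibre, contrary to Lemma 1. Hence $X=V$.

If $n\geq3$, the map $\hat V/\C^*\to B$ of {\bf 3)} is now a submersion from a compact K\"ahler orbifold, with fibres of dimension $k-1$. Integrating the $k$-th power of a K\"ahler form along the fibres gives a K\"ahler form on $B$. Being also Moishezon, $B$ is projective.

In case (a) we can take $B_0=B$. The generator of the $E$-action pairs to $1$ with $\alpha_b$ for general $b$, hence for all $b$. So $E$ acts simply transitively on every fibre. \fin

\head{Proof of Corollary 2.} If the algebraic dimension is $n-1$, the algebraic reduction is a fibration by curves, and case (a) applies. Conversely, a quasi-regular Vaisman manifold maps onto a projective variety of dimension $n-1$, and it is not Moishezon by Lemma 2. \fin

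\section{Proof of the Proposition}

We carry out Kato's gluing construction in a family over $\PP^1$. The metric is obtained by adapting Brunella's method \cite{br} (see also \cite{iop}). An extra difficulty is that the K\"ahler form is not exact on the gluing region.

Let $k=n-1\geq2$, and let $N$ be the total space of $\cO(-1)\oplus\dots\oplus\cO(-k)$ over $\PP^1$. We use homogeneous coordinates $(b,z_j)\sim(\lambda b,\lambda^{-j}z_j)$, where $b=(b_0,b_1)\neq0$. Put
$$\FS=dd^c\log|b|^2,\qquad\rho=\sum_j|z_j|^2|b|^{2j}.$$
The function $\rho$ is strictly psh outside the zero section.

Let $N_1$ be the blow-up of the zero section. On it $z_j=ep_j$, with
$$(b,e,p_j)\sim(\lambda b,\ \lambda^{-1}\mu^{-1}e,\ \lambda^{1-j}\mu\,p_j).$$
Put $r=b_0^{k-1}p_1+b_1^kp_2$. The submanifold $\{e=r=0\}$ meets each fibre of the exceptional divisor $\PP(N)\to\PP^1$ in a hyperplane. Its blow-up $N_2=\{ev=xr\}$, with new homogeneous coordinates $[x:v]$, is therefore still a submersion over $\PP^1$. We also write $\rho$ for the pull-back of $\rho$ to $N_2$.

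On the chart $p_1=v=1$ of $N_2$, the fibre coordinates $p_2,\dots,p_k,x$ have weights $-1,\dots,-k$ in $\lambda$. So this chart is the image of an open embedding $\sigma:N\to N_2$ over $\PP^1$. Let $\rho'=\rho\circ\sigma^{-1}$ and $\Sigma=\{\rho'=0\}$.

Put $Q=\sum_j|p_j|^2|b|^{2j-2}$, so that $\rho=|e|^2|b|^2Q$, and consider on $N_2$ the form
$$\Omega_0=(k-1)\,dd^c\log Q+dd^c\log\big(|v|^2+|x|^2|b|^{2k}Q^2\big)+dd^c\rho .$$
Each term is semipositive. We check that $\Omega_0>0$ outside $\Sigma$. The functions $\log(|b|^2Q)$ and $\log(|b|^{2k}Q^2)$ are local K\"ahler potentials on $\PP(N)$. A null vector of $\Omega_0$ therefore projects to zero on $\PP(N)$: use the second term if $x\neq0$, and the first if $(p_2,\dots,p_k)\neq0$. Its components along $e$ and $[x:v]$ then vanish, by the third and second terms.

We modify $\Omega_0$ at both ends. On $\sigma(N)$ we have $\Omega_0=dd^ch$, with $h\geq0$ vanishing exactly on $\Sigma$. Fix $c>0$ so small that $h>c(\rho'+1)$ near $\{\rho'=1\}$. On $\{\rho'\leq1\}$, replace $h$ by its regularized maximum with $c(\rho'+1)$.

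Outside the exceptional divisors we may take $e=1$, $p=z$ and $[x:v]=[1:r]$. There
$$\Omega_0=dd^c(\rho+L)-\FS,\qquad L=(k-1)\log\rho+\log\big(|r|^2|b|^{4-2k}+\rho^2\big).$$
Multiply $L$ by a cut-off function of $\rho/R_0$, equal to $1$ for $\rho\leq R_0$ and to $0$ for $\rho\geq2R_0$. After rescaling $z$ by $\sqrt{R_0}$, the main term on the transition region is $R_0\,dd^c\rho$, and the others are $O(\log R_0)$. So positivity is preserved if $R_0$ is large.

We now have a K\"ahler form $\Omega_1$ on $N_2\setminus\Sigma$ and a number $\epsilon>0$ such that
$$\Omega_1=c\,dd^c\rho'\ \text{ for }\rho'\leq2\epsilon,\qquad\Omega_1=dd^c\rho-\FS\ \text{ for }\rho\geq2R_0.$$
By homogeneity, $dd^c\rho$ dominates a positive multiple of $\rho\,\FS$. Hence, for all small $\kappa>0$, the form $\Omega=\Omega_1-\kappa\FS$ is K\"ahler outside $\{\rho'\leq\epsilon/2\}$.

Put $\chi=(1+\kappa)/\kappa$, and take $\kappa$ so small that $R_1=c\chi\epsilon>2R_0$. Let $\gamma$ be $\sigma^{-1}$ followed by multiplication by $\sqrt{c\chi}$ in the fibres of $N$. It maps a neighbourhood of $\{\rho'=\epsilon\}$ biholomorphically onto a neighbourhood of $\{\rho=R_1\}$, and
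$$\gamma^*\Omega=c\chi\,dd^c\rho'-(1+\kappa)\FS=\chi\,\Omega .$$
Glue the two boundary components of $M=\{\rho\leq R_1\}\setminus\{\rho'<\epsilon\}\subset N_2$ by $\gamma$. The result is a compact LCK manifold $X$ with a holomorphic submersion $f$ onto $\PP^1$. It is strict, since $\chi>1$. As $M$ is simply connected, $\pi_1(X)=\Z$. Moreover, $X$ contains rational curves: over $b=[1:0]$, the fibres of the second blow-up lie in $\{p_1=0\}$, hence in $M$.

Suppose that a connected finite cover $X'$ of $X$ is bimeromorphic to a manifold $\hat V/\langle t\rangle$ as in (A2). Choose $\xi$ in the Lie algebra of the Zariski closure of $\langle t\rangle$ with $\exp\xi=t^m$, $m\geq1$. By (A4), $\exp(z\xi)$ induces a meromorphic flow on $X'$ which preserves $f$. It is dilating, because $\vartheta$ is injective on $\pi_1(X')=\Z$. By Lemma 3 and the first paragraph of the proof of Corollary 1, $X'$ itself has a potential. A rational curve would lift to its K\"ahler covering, contradicting the maximum principle. \fin

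\section{Appendix on Hopf manifolds and definable sets}

\noindent{\bf A.} Let $M$ be a compact LCK manifold with potential, of dimension at least $2$. Let $\cP(M)\subset H^1(M,\R)$ be the set of weights of smooth, positive, strictly psh functions on its universal covering.

\head{(A1)} {\em $\cK(M)$ is a hyperplane, and $\cP(M)$ is one of the open half-spaces which it bounds.}

This is proved in \cite{ovlee} in dimension at least $3$, and in \cite{ts} for Vaisman manifolds. For Hopf surfaces $b_1=1$, and the statement follows from (A2) and Lemma 2, since a linear Hopf manifold is an arbitrarily small deformation of a diagonal one.

\head{(A2)} {\em For a primitive integral class $a\in\cP(M)$, the associated cyclic covering embeds as a closed submanifold of some $\C^N\setminus\{0\}$, so that the generator $\gamma$ with $a(\gamma)=-1$ acts as a linear contraction.}

See \cite{ov10,book}. The assumption $\dim M\geq3$ made there serves only to complete the covering to a Stein space by one point. This is also possible for our surfaces. Their cyclic coverings are finite quotients of $\C^2\setminus\{0\}$, or complements of the zero section in negative orbifold line bundles over curves (see \cite{be,book}).

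\head{(A3)} {\em A bimeromorphic map from a compact manifold $F$ to $M$ is holomorphic. It extends to modifications $F_b\to M_b$ from any small deformation of $F$ to a deformation of $M$. A given class in $\cP(M)$ lies in $\cP(M_b)$ for $b$ near the origin.}

The first assertion follows from (A2): the fibres of the lifted graph are compact connected analytic subsets of $\C^N$, hence points. The second is Horikawa's theorem \cite{ho}. It says that a holomorphic map $\mu:F\to M$ with $\mu_*\cO_F=\cO_M$ and $R^1\mu_*\cO_F=0$ extends from any small deformation of $F$ to some deformation of $M$. The third holds because strict plurisubharmonicity is an open condition on the complex structure \cite{ov10}. By the classification of surfaces \cite{be}, small deformations of Vaisman or Hopf surfaces are again Vaisman or Hopf.

\head{(A4)} {\em Let $t\in\mathrm{GL}_N(\C)$ be a contraction and $G$ the Zariski closure of $\langle t\rangle$. Let $C\neq\emptyset$ be a closed $t$-invariant analytic subset of $\C^N\setminus\{0\}$ without isolated points. Then $G$ preserves $C$, the group $G$ contains a $\C^*$ acting with positive weights, and $C/\langle t\rangle$ contains an elliptic curve.}

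These facts are due to Ornea and Verbitsky (see \cite{book}); we recall the arguments. By the Remmert--Stein theorem, $C\cup\{0\}$ is analytic. The image of its ideal in each space of jets at $0$ is stable under $t$, hence under $G$. By Krull's theorem $G$ preserves the germ of $C$ at $0$, and then, by $t$-invariance, all of $C$.

The hyperbolic part of $t$ lies in the maximal algebraic torus of $G$. Approximating its logarithm by a rational cocharacter gives the subgroup $\C^*$.

Finally, an orbit of the identity component of $G$ which has minimal dimension in $C$ is affine, and is the complement of $\{0\}$ in its closure. So it is a curve. Its image in $C/\langle t\rangle$ is compact, homogeneous and not simply connected, hence elliptic.

\bigskip

\noindent{\bf B.} ``Definable'' refers to the structure $\R_{\mathrm{an},\exp}$, generated by the real-analytic functions restricted to compact cubes and by the real exponential. It is o-minimal \cite{dm}. Compact subanalytic subsets of real-analytic manifolds are definable. So is the map $r\mapsto\exp(r\xi_1)$, $r\in\R$, if the matrix $\xi_1$ has real eigenvalues. We use the following standard facts \cite{vdd}.

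\head{(B1)} {\em The members of a definable family have a bounded number of connected components. If a definable subset of $\R\times T$ has empty interior, so have all but finitely many of its slices in the torus $T$.}

\head{(B2)} {\em For a definable family of nowhere dense subsets of a compact torus $T$, there is $\epsilon>0$ such that each member misses a ball of radius $\epsilon$.}

Both parts of (B1) follow from cell decomposition. If (B2) failed, definable choice would give an $\epsilon$-dense member $A_\epsilon$ depending definably on $\epsilon\in(0,1)$. The set $\{(\epsilon,\tau):\tau\in A_\epsilon\}$ would have dimension at most $\dim T$, and its frontier would contain $\{0\}\times T$. But the frontier of a non-empty definable set has smaller dimension than the set.

{\small
\begin{thebibliography}{OVV3}

\bibitem[APV]{apv} D. Angella, M. Parton, V. Vuletescu, {\em On locally conformally K\"ahler threefolds with algebraic dimension two}, Int. Math. Res. Not. (2023).

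\bibitem[BT]{bt} E. Bedford, B. A. Taylor, {\em A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

\bibitem[Be]{be} F. Belgun, {\em On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. 317 (2000).

\bibitem[Br]{br} M. Brunella, {\em Locally conformally K\"ahler metrics on Kato surfaces}, Nagoya Math. J. 202 (2011).

\bibitem[D]{vdd} L. van den Dries, {\em Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem[DM]{dm} L. van den Dries, C. Miller, {\em On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994).

\bibitem[Hi]{hi} H. Hironaka, {\em Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975).

\bibitem[Ho]{ho} E. Horikawa, {\em On deformations of holomorphic maps III}, Math. Ann. 222 (1976).

\bibitem[I]{is} N. Istrati, {\em Existence criteria for special locally conformally K\"ahler metrics}, Ann. Mat. Pura Appl. 198 (2019).

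\bibitem[IOP]{iop} N. Istrati, A. Otiman, M. Pontecorvo, {\em On a class of Kato manifolds}, arXiv:1905.03224.

\bibitem[KO]{ko} Y. Kamishima, L. Ornea, {\em Geometric flow on compact locally conformally K\"ahler manifolds}, Tohoku Math. J. 57 (2005).

\bibitem[Op]{oai} OpenAI, {\em Global spherical shells on minimal surfaces of class VII}, preprint, 2026, github.com/openai/math.

\bibitem[OPV]{opv} L. Ornea, M. Parton, V. Vuletescu, {\em Holomorphic submersions of locally conformally K\"ahler manifolds}, arXiv:1206.1981.

\bibitem[OV1]{ov10} L. Ornea, M. Verbitsky, {\em Locally conformal K\"ahler manifolds with potential}, Math. Ann. 348 (2010).

\bibitem[OV2]{ov12} L. Ornea, M. Verbitsky, {\em Automorphisms of locally conformally K\"ahler manifolds}, Int. Math. Res. Not. (2012).

\bibitem[OV3]{ovlee} L. Ornea, M. Verbitsky, {\em Lee classes on LCK manifolds with potential}, Tohoku Math. J. 76 (2024); arXiv:2112.03363.

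\bibitem[OV4]{book} L. Ornea, M. Verbitsky, {\em Principles of locally conformally K\"ahler geometry}, Progress in Math. 354, Birkh\"auser, 2024.

\bibitem[OVV1]{ovv13} L. Ornea, M. Verbitsky, V. Vuletescu, {\em Blow-ups of locally conformally K\"ahler manifolds}, Int. Math. Res. Not. (2013).

\bibitem[OVV2]{ovv24} L. Ornea, M. Verbitsky, V. Vuletescu, {\em Do products of compact complex manifolds admit LCK metrics?}, arXiv:2211.08111.

\bibitem[OVV3]{ovv26} L. Ornea, M. Verbitsky, V. Vuletescu, {\em Locally conformally K\"ahler manifolds of algebraic codimension one}, arXiv:2606.27754.

\bibitem[Sc]{sch} W. Schmid, {\em Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem[St]{st} M. Stanciu, {\em On products of locally conformally K\"ahler manifolds}, arXiv:2609.05964.

\bibitem[T]{ts} K. Tsukada, {\em Holomorphic forms and holomorphic vector fields on compact generalized Hopf manifolds}, Compositio Math. 93 (1994).

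\bibitem[Va]{va} I. Vaisman, {\em On locally and globally conformal K\"ahler manifolds}, Trans. Amer. Math. Soc. 262 (1980).

\bibitem[Ve]{ve} M. Verbitsky, {\em Theorems on the vanishing of cohomology for locally conformally hyper-K\"ahler manifolds}, Proc. Steklov Inst. Math. 246 (2004).

\end{thebibliography}
}

\end{document}
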